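\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=1.1in, right=1.1in, top=1.1in, bottom=1.1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Note}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\pa}{\partial}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[Uniform in time weak error of the Euler method]{A short proof of the uniform in time estimate for the weak error of the Euler method for SDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Crisan, Dobson and Ottobre proved that the Euler scheme for an elliptic Stochastic Differential Equation (SDE) has weak order one, uniformly in time, provided that i) four space-derivatives of the semigroup decay exponentially, with a weight depending on the point, and ii) certain weighted moments of the scheme stay bounded. We give a short proof of their theorem, under the same hypotheses. We write Taylor's formula in the time variable, once for the semigroup and once for a Gaussian step. The linear terms agree and the remainders are exactly what i) and ii) control. No stochastic integral has to be handled. A brief additional argument shows that ellipticity can be dropped, as those authors expected.

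\vspace{5pt}
\noindent{\sc AMS Classification (MSC 2020).} 65C30, 60H35, 60H10, 47D07.
\end{abstract}

\maketitle

\section{Introduction}

Let $U_0,V_1,\dots,V_d$ be smooth vector fields on $\R^N$, let $B=(B^1,\dots,B^d)$ be a standard Brownian motion, and let $X_t=X_t^{(x)}$ solve the It\^o equation
\begin{equation}\label{SDE}
dX_t=U_0(X_t)\,dt+\sqrt2\sum_{k=1}^dV_k(X_t)\,dB^k_t,\qquad X_0=x.
\end{equation}
Write $\cP_tf(x)=\E f(X^{(x)}_t)$ for its semigroup and $Y^\delta_t$ for its Euler approximation with step $\delta$. The main theorem of Crisan, Dobson and Ottobre \cite[Theorem 3.2]{CDO} is the bound
\begin{equation}\label{uniform}
\sup_{t\ge0}\,\bigl|\E\varphi(X_t)-\E\varphi(Y^\delta_t)\bigr|\le K\delta\,\|\varphi\|_{C^4_b}.
\end{equation}
They obtain it for elliptic equations with polynomially growing coefficients, under two conditions (see Hypothesis \ref{hyp}):

\smallskip
{\bf i)} the derivatives of $\cP_t\varphi$ of orders one to four are at most $u(y)e^{-\lambda_0t}\|\varphi\|_{C^4_b}$ at the point $y$, for some weight $u$;

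\smallskip
{\bf ii)} the expectation of $u(Y^\delta_t)$, multiplied by suitable polynomial factors, is bounded in $t$.

\smallskip
\noindent The purpose of this paper is to give a simpler proof of this theorem. The second half of \cite{CDO}, which provides ways of checking i), plays no part in the theorem and we do not revisit it.

Let us describe the argument. The error at time $t$ equals $G(t,0)-G(0,t)$, where
\begin{equation}\label{defG}
G(r,s):=\E\bigl[(\cP_r\varphi)(Y^\delta_s)\bigr].
\end{equation}
When $s$ is a point of the mesh, the two partial derivatives of $G$ (from the right) coincide. By Taylor's formula, exchanging a step of $r$ for a step of $s$ therefore costs $O(\delta^2e^{-\lambda_0r})$. Going from $(t,0)$ to $(0,t)$ costs $O(\delta)$ in total.

The only earlier proof of the full theorem that we know is the one in \cite{CDO}. It establishes an It\^o formula for $Y^\delta$, applies It\^o's formula to $\cP_{t-s}\varphi$ along $X$ and along $Y^\delta$, splits the resulting integral in two, applies It\^o's formula again to each part, and estimates three families of terms. None of these steps is needed here; see Note \ref{note:compare}.

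The outline of our argument is classical. Summing one-step errors along the backward Kolmogorov equation goes back to Milstein \cite{Milstein}, Talay \cite{Talay} and Talay and Tubaro \cite{TT}. The closest precedent is the work of Debussche and Faou \cite[Section 3 and Theorem 4.1]{DF}, who compare a Taylor expansion in time of the semigroup with an expansion of the Euler step, on the torus and in supremum norms; see also \cite{Feng}, where the scheme stays in a ball. Telescoping sums also underlie the general criteria of Angeli, Crisan and Ottobre \cite{ACO} and of Schuh and Souttar \cite{SS}. These criteria take the local error bound as an assumption and require unweighted decay of the derivatives, or contraction in a metric; for the Euler scheme, \cite{ACO} obtains order $1/2$. Our contribution is to carry out the one-step comparison for a weight $u$ with no regularity and no growth bound, using only the moments in ii).

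The same proof, with one inequality derived differently, works for degenerate noise. This confirms an expectation stated in the introduction of \cite{CDO}. It also shows that the theorem does not depend on any regularity theory for parabolic equations.

Section \ref{sec:notation} fixes notation and recalls two classical facts. Section \ref{sec:main} states and proves the theorem. Section \ref{sec:degenerate}, which is not needed for that proof, removes the ellipticity assumption.

\section{Notation and Preliminaries}\label{sec:notation}

The norm $\|f\|_{C^4_b}$ is the sum of the supremum norms of $f$ and of its partial derivatives of order at most four. For $y\in\R^N$ and $g\in C^4(\R^N)$ we put
\[
\jb y:=\max\{1,|y|\},\qquad \cD g(y):=\sum_{k=1}^4\ \sum_{i_1,\dots,i_k=1}^N|\pa_{i_1,\dots,i_k}g(y)|.
\]
We fix a smooth, compactly supported $\chi:\R^N\to[0,1]$ equal to $1$ on the unit ball, and set $\chi_R:=\chi(\cdot/R)$ for $R\ge1$.

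Let $a^{ij}:=\sum_kV_k^iV_k^j$. The generator of \eqref{SDE}, and the same operator with its coefficients frozen at $y$, are
\[
\cL:=\sum_iU_0^i\,\pa_i+\sum_{i,j}a^{ij}\,\pa_{i,j},\qquad
\cL_{(y)}:=\sum_iU_0^i(y)\,\pa_i+\sum_{i,j}a^{ij}(y)\,\pa_{i,j}.
\]
In particular $\cL_{(y)}g(y)=\cL g(y)$. The frozen operator generates the Brownian motion with drift
\[
Z^y_s:=y+sU_0(y)+\sqrt2\sum_{k=1}^dV_k(y)B^k_s .
\]
We use the following two facts.
\begin{itemize}
\item \emph{The heat equation.} If $w\in C^2(\R^N)$ has compact support, then
\begin{equation}\label{heat}
\frac{d}{ds}\,\E w(Z^y_s)=\E\bigl[(\cL_{(y)}w)(Z^y_s)\bigr],\qquad s\ge0.
\end{equation}
\item \emph{The backward Kolmogorov equation.} Suppose that \eqref{SDE} has a global solution from every starting point and that $V_1,\dots,V_d$ span $\R^N$ at every point. If $f$ is bounded and continuous, then $(r,y)\mapsto\cP_rf(y)$ is smooth on $(0,\infty)\times\R^N$ and
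\begin{equation}\label{kolm}
\pa_r\cP_rf=\cL\cP_rf .
\end{equation}
See \cite[Proposition 4.18]{HHJ} together with \cite[Theorem 1.1]{Hormander}. The proof in \cite{CDO} also starts from this equation.
\end{itemize}

\section{Uniform in time convergence by Taylor's formula}\label{sec:main}

Fix $\delta>0$, let $t_n:=n\delta$, and let $t_{n(s)}$ be the largest mesh point not exceeding $s$. The Euler scheme, interpolated in continuous time, is given by $Y^\delta_0=x$ and
\[
Y^\delta_{t_n+s}=Y^\delta_{t_n}+sU_0(Y^\delta_{t_n})+\sqrt2\sum_{k=1}^dV_k(Y^\delta_{t_n})\,(B^k_{t_n+s}-B^k_{t_n}),\qquad 0\le s\le\delta .
\]
Thus, for $0\le s\le\delta$,
\begin{equation}\label{condlaw}
\text{given $Y^\delta_{t_n}=y$, the variable $Y^\delta_{t_n+s}$ has the law of $Z^y_s$.}
\end{equation}

\begin{hypothesis}\label{hyp}\leavevmode
\begin{enumerate}[(a)]
\item\label{ha} Equation \eqref{SDE} has a pathwise unique global strong solution from every starting point. It is uniformly elliptic: for some $\nu>0$ we have $\sum_k|\xi^TV_k(y)|^2\ge\nu|\xi|^2$ for all $\xi,y\in\R^N$.
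\item\label{hb} There are $K_1,K_2,K_3,p,q,q'\ge0$ such that each $W\in\{U_0,V_1,\dots,V_d\}$ satisfies, for all $y,i,j$,
\begin{gather*}
|W(y)|\le K_1(1+|y|^p),\qquad |\pa_iW(y)|\le K_2(1+|y|^q),\\
|\pa_{i,j}W(y)|\le K_3(1+|y|^{q'}).
\end{gather*}
\item\label{hc} There are $\lambda_0>0$ and a measurable $u:\R^N\to(0,\infty)$ such that, for $f\in C^4_b(\R^N)$ and $t>0$, the function $\cP_tf$ is of class $C^4$ and
\[
\cD(\cP_tf)(y)\le u(y)\,e^{-\lambda_0t}\,\|f\|_{C^4_b},\qquad y\in\R^N .
\]
\item\label{hd} With $\zeta:=\max\{p+q',\,p+q,\,2q,\,2p\}$,
\begin{align}
K_5&:=\sup_{s\ge0}\E\Bigl[(1+|Y^\delta_{t_{n(s)}}|^{2p})(1+|Y^\delta_s|^\zeta)\,u(Y^\delta_s)\Bigr]<\infty,\label{K5}\\
K_6&:=\sup_{s\ge0}\E\Bigl[(1+|Y^\delta_{t_{n(s)}}|^{4p})\,u(Y^\delta_s)\Bigr]<\infty.\label{K6}
\end{align}
\end{enumerate}
\end{hypothesis}

From now on $C$ denotes a constant which depends only on $K_1,K_2,K_3,d$ and $N$, and which may change from one occurrence to the next.

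\begin{theorem}[Crisan, Dobson and Ottobre]\label{thm:main}
Under Hypothesis \ref{hyp}, the estimate \eqref{uniform} holds for every $\varphi\in C^4_b(\R^N)$ and every $\delta>0$, with
\[
K=2\lambda_0+C\,\frac{K_5+K_6}{\lambda_0}.
\]
\end{theorem}

\begin{remark}
We compare the statement with \cite[Hypothesis 3.1 and Theorem 3.2]{CDO}.
\begin{itemize}
\item The constants have the same names as there. A third moment bound, called $K_4$, is assumed in \cite{CDO}. It follows from \eqref{K5} and we do not use it.
\item As in \cite{CDO}, the numbers $K_5$ and $K_6$ refer to the given $x$ and $\delta$. Hence $K$ can be chosen independent of $\delta$ over any range of steps for which they are bounded.
\item We have corrected two misprints of the arXiv version: the interpolated scheme carries the factor $\sqrt2$, and the indices in \ref{hc} run up to $N$.
\end{itemize}
\end{remark}

Condition \ref{hb} enters as follows. The coefficients of $\cL$ are bounded at $y$ by $C\jb y^{2p}$. Their derivatives of orders $0$, $1$ and $2$ are bounded by $C\jb y^\zeta$, because the exponents that occur are $p,q,q'$ for $U_0$ and $2p,\,p+q,\,p+q',\,2q$ for $a^{ij}$. Since $\cL$ has no term of order zero, every $g\in C^4(\R^N)$ satisfies
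\begin{equation}\label{squares}
|\cL^2g(y)|\le C\jb y^{2p+\zeta}\,\cD g(y),\qquad |\cL_{(y)}^2g(z)|\le C\jb y^{4p}\,\cD g(z).
\end{equation}
We need one lemma, which is Taylor's formula for a Gaussian step.

\begin{lemma}\label{lem:gauss}
If $g\in C^4(\R^N)$ is bounded, then for all $y\in\R^N$ and $h>0$
\[
\bigl|\E g(Z^y_h)-g(y)-h\cL g(y)\bigr|\le Ch\,\jb y^{4p}\int_0^h\E\bigl[\cD g(Z^y_s)\bigr]\,ds .
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:gauss}]
Suppose first that $g$ has compact support. By \eqref{heat}, the function $s\mapsto\E g(Z^y_s)$ has derivative $\cL g(y)$ at $0$ and continuous second derivative $\E[(\cL_{(y)}^2g)(Z^y_s)]$. The claim follows from Taylor's formula with integral remainder and \eqref{squares}.

In general we may assume that the right-hand side is finite. Apply the inequality to $\chi_Rg$ and let $R\to\infty$. On any ball $\chi_Rg=g$ for large $R$, and $\cD(\chi_Rg)\le C(\|g\|_\infty+\cD g)$, so dominated convergence applies to both sides.
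\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\|\varphi\|_{C^4_b}=1$. The error never exceeds $2$, so we may assume $\lambda_0\delta\le1$. Put $g_r:=\cP_r\varphi$, define $G$ by \eqref{defG}, and let $r>0$ and $0<h\le\delta$.

By \eqref{kolm} we have $\pa_r^2g_r=\cL^2g_r$. Taylor's formula in $r$ at a fixed point $y$, with \eqref{squares} and \ref{hc}, gives
\[
|g_{r+h}(y)-g_r(y)-h\cL g_r(y)|\le Ch^2e^{-\lambda_0r}\,\jb y^{2p+\zeta}u(y),
\]
while Lemma \ref{lem:gauss} and \ref{hc} give
\[
|\E g_r(Z^y_h)-g_r(y)-h\cL g_r(y)|\le Che^{-\lambda_0r}\int_0^h\jb y^{4p}\,\E u(Z^y_s)\,ds .
\]
Integrate both inequalities against the law of $Y^\delta_{t_n}$. For the first use \eqref{K5} at $s=t_n$, which also shows that $m_n(r):=\E[\cL g_r(Y^\delta_{t_n})]$ is finite. For the second use \eqref{condlaw} and \eqref{K6}. We get
\begin{align}
|G(r+h,t_n)-G(r,t_n)-h\,m_n(r)|&\le CK_5\,h^2e^{-\lambda_0r},\label{stepX}\\
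|G(r,t_n+h)-G(r,t_n)-h\,m_n(r)|&\le CK_6\,h^2e^{-\lambda_0r}.\label{stepY}
\end{align}
Hence, with $A:=C(K_5+K_6)$,
\begin{equation}\label{swap}
|G(r+h,t_n)-G(r,t_n+h)|\le A\,h^2e^{-\lambda_0r}.
\end{equation}
This extends to $r=0$, since $G$ is continuous in $r$ by bounded convergence.

Now fix $t>0$ and put $s_n:=\min\{t_n,t\}$. For each $n$ with $t_n<t$ apply \eqref{swap} with $h=s_{n+1}-s_n$ and $r=t-s_{n+1}$. Then
\begin{align*}
|\E\varphi(X_t)-\E\varphi(Y^\delta_t)|
&\le\sum_{n:\,t_n<t}|G(t-s_n,s_n)-G(t-s_{n+1},s_{n+1})|\\
&\le A\delta\sum_{n:\,t_n<t}(s_{n+1}-s_n)\,e^{-\lambda_0(t-s_{n+1})}\\
&\le A\delta\,e^{\lambda_0\delta}\int_0^te^{-\lambda_0(t-s)}\,ds\ \le\ \frac{eA}{\lambda_0}\,\delta .\qedhere
\end{align*}
\end{proof}

\begin{remark}\label{note:compare}
Two comments on the proof.
\begin{itemize}
\item In \cite{CDO} both arguments of $G$ move at once. This produces the mixed operator $\cL_{(y)}\cL$, with coefficients evaluated at two different points, and four stochastic integrals whose expectations must vanish. (The latter point needs an argument, since \ref{hd} does not control $u^2$.) Moving one argument at a time leaves only the two squares in \eqref{squares}, and the only integrability issue is the one settled in Lemma \ref{lem:gauss}.
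\item The usual one-step estimates do not suffice under Hypothesis \ref{hyp}. An It\^o--Taylor expansion of the exact solution has remainder $\cP_s\cL^2g_r$, which calls for moments of $u$ along the diffusion. A Taylor expansion in space calls for the values of $u$ on the segment from $Y^\delta_{t_n}$ to $Y^\delta_{t_{n+1}}$. The hypothesis provides neither. Our remainders involve $u$ only at $Y^\delta_{t_n}$ and at $Y^\delta_{t_n+s}$.
\end{itemize}
\end{remark}

\section{The case of degenerate noise}\label{sec:degenerate}

In this section we assume Hypothesis \ref{hyp} without the ellipticity condition in \ref{ha}. The differentiability required in \ref{hc} is then no longer automatic, see \cite{HHJ}, and is part of the assumption.

\begin{theorem}\label{thm:degenerate}
Theorem \ref{thm:main} remains true without the ellipticity condition.
\end{theorem}

Ellipticity was used only through \eqref{kolm}, and \eqref{kolm} only to obtain \eqref{stepX}. So it is enough to give another proof of \eqref{stepX}. We keep the notation $g_r$, $G$, $m_n$ and the normalisation $\|\varphi\|_{C^4_b}=1$. The substitute for \eqref{kolm} is the next lemma, which rests on the standard observation that the generator of a diffusion is local.

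\begin{lemma}\label{lem:kolm}
For all $r,h>0$ and $y\in\R^N$ we have $g_{r+h}(y)-g_r(y)=\int_r^{r+h}\cL g_\tau(y)\,d\tau$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:kolm}]
For compactly supported $w\in C^2(\R^N)$, Dynkin's formula $\cP_\varepsilon w-w=\int_0^\varepsilon\cP_s\cL w\,ds$ gives
\begin{equation}\label{gen}
\cP_\varepsilon w(y)=w(y)+\varepsilon\cL w(y)+o(\varepsilon)\qquad\text{as }\varepsilon\downarrow0 .
\end{equation}
The same holds for every bounded $w\in C^2(\R^N)$. Indeed, if $R>|y|$ then $\chi_Rw=w$ near $y$, and \eqref{gen} applied to $\chi_R$ shows that
\[
|\cP_\varepsilon w(y)-\cP_\varepsilon(\chi_Rw)(y)|\le\|w\|_\infty\bigl(1-\cP_\varepsilon\chi_R(y)\bigr)=o(\varepsilon).
\]
Take $w=g_\tau$. By the semigroup property, the continuous function $\tau\mapsto g_\tau(y)$ has right derivative $\cL g_\tau(y)$ at every $\tau>0$. By \ref{hc} this derivative is bounded in $\tau$. The function is therefore Lipschitz, and it is the integral of its right derivative.
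\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:degenerate}]
Let $\tau>0$, $0<s\le\delta$ and $w_R:=\chi_R\,\cL g_\tau$. By \ref{hb} and \ref{hc}, the derivatives of $w_R$ of orders $0$, $1$ and $2$ are bounded at $z$ by $Ce^{-\lambda_0\tau}\jb z^\zeta u(z)$, uniformly in $R$. Hence \eqref{heat} gives
\[
|\E w_R(Z^y_s)-w_R(y)|\le Ce^{-\lambda_0\tau}\int_0^s\jb y^{2p}\,\E\bigl[\jb{Z^y_\sigma}^\zeta u(Z^y_\sigma)\bigr]\,d\sigma .
\]
Integrate against the law of $Y^\delta_{t_n}$, use \eqref{condlaw} and \eqref{K5}, and let $R\to\infty$. Since $\E|\cL g_\tau(Y^\delta_\sigma)|\le CK_5$ for all $\tau>0$ and $\sigma\ge0$, dominated convergence yields
\begin{equation}\label{mixed}
\bigl|\E\bigl[\cL g_\tau(Y^\delta_{t_n+s})-\cL g_\tau(Y^\delta_{t_n})\bigr]\bigr|\le CK_5\,s\,e^{-\lambda_0\tau}.
\end{equation}
The same bound on $\E|\cL g_\tau(Y^\delta_\sigma)|$ lets us apply Fubini's theorem\footnote{The map $(\tau,y)\mapsto g_\tau(y)$ is continuous in each variable, hence Borel. So are its space-derivatives, which are pointwise limits of difference quotients.} to Lemma \ref{lem:kolm}, so that for $r,\rho>0$
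\begin{equation}\label{intG}
G(r+\rho,\sigma)-G(r,\sigma)=\int_r^{r+\rho}\E\bigl[\cL g_\tau(Y^\delta_\sigma)\bigr]\,d\tau .
\end{equation}
By \eqref{stepY}, $m_n(r)$ is the right derivative of $G(r,\cdot)$ at $t_n$. Taking the right derivative of \eqref{intG} at $\sigma=t_n$ and using \eqref{mixed}, we find
\begin{align*}
|m_n(r+\rho)-m_n(r)|
&=\lim_{s\downarrow0}\frac1s\,\Bigl|\int_r^{r+\rho}\E\bigl[\cL g_\tau(Y^\delta_{t_n+s})-\cL g_\tau(Y^\delta_{t_n})\bigr]\,d\tau\Bigr|\\
&\le CK_5\,\rho\,e^{-\lambda_0r}.
\end{align*}
Finally, \eqref{intG} also says that $G(r+h,t_n)-G(r,t_n)=\int_0^hm_n(r+\rho)\,d\rho$, and \eqref{stepX} follows.
\end{proof}

\begin{example}
A simple equation covered by Theorem \ref{thm:degenerate} but not by Theorem \ref{thm:main} is the damped oscillator
\[
dX^1_t=X^2_t\,dt,\qquad dX^2_t=-(X^1_t+X^2_t)\,dt+\sqrt2\,dB_t .
\]
Its drift matrix $M$ has the distinct eigenvalues $\mu_\pm=(-1\pm i\sqrt3)/2$, and \ref{hb} holds with $p=1$ and $q=q'=0$. Since $X^{(x)}_t=e^{tM}x+X^{(0)}_t$, condition \ref{hc} holds with $\lambda_0=1/2$ and constant $u$. If $\delta\le1/2$ then $|1+\delta\mu_\pm|^2\le1-\delta/2$, so $\|(I+\delta M)^n\|\le ce^{-t_n/4}$ for an absolute constant $c$. The Gaussian variables $Y^\delta_s$ thus have bounded means and covariances, and \ref{hd} holds uniformly in $\delta\le1/2$.
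\end{example}

\end{document}
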